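\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\EE{{\mathcal E}}
\def\CC{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\s{\sigma}
\def\a{\alpha}
\def\g{\gamma}
\def\l{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Antisymmetric kernels, Wolff potentials, and a fixed point]
{Capacities of antisymmetric kernels, Wolff potentials, and a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adams and Eiderman that compares the capacity
generated by the kernel $x/(|x|\f(|x|))$ in $\R^d$ with the capacity defined by the
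$\f$-Wolff energy. A measure with bounded transform is obtained by solving one nonlinear
equation with Schauder's theorem. No $T1$ or $Tb$ theorem, weak type inequality, maximal
theorem or duality argument is used. The constants depend only on the doubling exponent of
$\f$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\f$ be a continuous increasing function on $[0,\infty)$ with $\f(0)=0$. All measures
below are finite positive Borel measures in $\R^d$, $d\ge1$. The truncated $\f$-transform
of a measure $\mu$ and its $\f$-transform are
$$
R^\f_{\mu,\e}(x)=\int_{|y-x|>\e}K(y-x)\,d\mu(y),\qquad
R^\f_\mu(x)=\lim_{\e\to0}R^\f_{\mu,\e}(x),
$$
where $K(x)=x/(|x|\f(|x|))$. As in \cite{AE}, the existence of the limit Lebesgue almost
everywhere is a standing convention. (The measures that we construct have all their
truncated transforms bounded at every point.) Write $B(x,r)$ for the open ball, and
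$\mu\in\Sigma_\f$ if $\mu(B(x,r))\le\f(r)$ for all $x$ and $r$. With a compact set $E$ one
associates the capacity
$$
\g_{\f,+}(E)=\sup\{\|\mu\|:\ \mu\in\Sigma_\f,\ \supp\mu\subset E,\
\|R^\f_\mu\|_\infty\le1\},
$$
the norm being that of $L^\infty$ with respect to Lebesgue measure. A second capacity comes
from the $\f$-Wolff potential and energy,
$$
W_\f^\mu(x)=\int_0^\infty\bigg(\frac{\mu(B(x,t))}{\f(t)}\bigg)^2\frac{d\f(t)}{\f(t)},
\qquad \EE(\mu)=\int W_\f^\mu\,d\mu.
$$
It is
$$
\CC_\f(E)=\sup\{\|\mu\|^{3/2}\EE(\mu)^{-1/2}:\ \mu\ne0,\ \supp\mu\subset E\}.
$$

For $\f(t)=t^s$, $0<s<d$, Wolff's inequality \cite[Theorem 4.5.2 and Section 4.5]{AH}
makes $\CC_\f$ comparable to the Riesz capacity $\dot C_{\frac23(d-s),\frac32}$. In this
case Mateu, Prat and Verdera \cite{MPV} proved that $\g_{\f,+}$ and $\CC_\f$ are comparable
when $s<1$, and Eiderman, Nazarov and Volberg \cite{ENV} proved that
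$\g_{\f,+}\ge c\,\CC_\f$ for all $s<d$. Adams and Eiderman \cite[Theorem~2.1]{AE} extended
both results to convex or concave doubling functions $\f$. Taking
$\f(t)=(\log\frac1t)^{-1/2}$ near the origin, they deduced a description of the Bessel
capacity $C_{\frac23d,\frac32}$ by singular integrals.

The known proofs of the lower bound for $\g_{\f,+}$ pass through non-homogeneous
Calder\'on--Zygmund theory. Symmetrization gives a testing condition, and a theorem of $T1$
type turns it into the $L^2$ boundedness of an operator. A measure with bounded transform is
then extracted from a weak type $(1,1)$ estimate by a duality argument in the manner of
Davie and {\O}ksendal; see \cite{DO}, \cite{NTV}, \cite{V}. The shorter arguments of Verdera
\cite{Ve} for the Cauchy kernel, and the second approach in \cite[Section~5]{ENV}, simplify
or replace the $T1$ step, but still lead to capacity through an operator bound. In
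\cite{AE} this scheme is carried out in metric spaces, and the upper bound for $\g_{\f,+}$
relies in addition on the $Tb$ theorem of Hyt\"onen and Martikainen \cite{HM}.

The purpose of this note is to prove the theorem of Adams and Eiderman with no operator
bound at all. Given a suitably normalized measure $\s$ and a regularization $T_\e$ of the
transform, we solve the equation
\begin{equation}\label{f11}
h=\Big(1-\frac{|T_\e(h\s)|}{\l}\Big)_+ .
\end{equation}
The equation itself says that the transform of $h\s$ is smaller than $\l$ wherever $h>0$.
It also says that the discarded mass is at most $\l^{-1}\int|T_\e(h\s)|\,d\s$, and this
integral is controlled by the energy. Antisymmetry then carries the bound to all of $\R^d$.
Apart from basic real analysis, the only result we quote is Schauder's fixed point theorem.

The letters $c,C$ stand for positive constants which depend only on the exponent $s$ in
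\eqref{f21} below and may change from line to line.

\section{Main results}

We work with the class of functions introduced in \cite{AE}.

\begin{definition}
A continuous increasing function $\f$ on $[0,\infty)$ belongs to $\Phi$ if $\f(0)=0$,
$\f(\infty)=\infty$, $\f$ is differentiable on $(0,\infty)$, $\f$ is convex or concave, and
for some $s>0$
\begin{equation}\label{f21}
\f(2t)\le2^s\f(t),\qquad t\ge0.
\end{equation}
\end{definition}

The following is Theorem 2.1 of \cite{AE}, where the constants were allowed to depend on
$d$ and $\f$.

\begin{theorem}\label{th21}
Let $\f\in\Phi$, and let $E\subset\R^d$ be compact.

(i) We have $\g_{\f,+}(E)\ge c\,\CC_\f(E)$.

(ii) If $\f$ is concave and \eqref{f21} holds with $s\in(0,1)$, then
$\g_{\f,+}(E)\le C\,\CC_\f(E)$.
\end{theorem}

Our proof of (ii) makes no use of the growth condition. This gives a partial answer to a
question raised in \cite[Section~1]{AE}.

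\begin{corollary}\label{cor22}
Under the assumptions of (ii), omitting the condition $\mu\in\Sigma_\f$ from the definition
of $\g_{\f,+}(E)$ changes this capacity by at most a factor $C$.
\end{corollary}

Part (i) follows from three statements about the regularized transforms
$$
T_r\mu(x)=\int K_r(y-x)\,d\mu(y),\qquad r>0,
$$
where
$$
K_r(x)=x\,w_r(x),\qquad w_r(x)=\frac1{m\f(m)}\quad\text{with }m=\max(|x|,r).
$$
For $\f(t)=t^s$ this regularization is used in \cite{JN}. From now on $\f\in\Phi$.

\begin{theorem}\label{th23}
For every measure $\mu$ and every $\e>0$,
$$
\int|T_\e\mu|^2\,d\mu\le C\,\EE(\mu).
$$
\end{theorem}

This is a version of \cite[Theorem~2.3(i)]{AE}. As there and in \cite{P}, \cite{ENV}, the
proof rests on the symmetrization of Melnikov \cite{M} and Melnikov--Verdera \cite{MV}.

\begin{theorem}\label{th24}
There is $\l=\l(s)$ with the following property. If $\s$ has compact support and
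$\EE(\s)\le2\|\s\|$, then for every $\e>0$ there is a measure $\nu\le\s$ such that
$\|\nu\|\ge\frac12\|\s\|$ and $|T_\e\nu|\le\l$ $\nu$-a.e.
\end{theorem}

This is the step that replaces Calder\'on--Zygmund theory. We are not aware of an earlier
use of an equation like \eqref{f11} for this purpose. The way of passing from
Theorem~\ref{th23} to an integral against a different measure is adapted from the second
approach in \cite[Section~5]{ENV}.

\begin{theorem}\label{th25}
Let $\nu\in\Sigma_\f$, $\e>0$, and $|T_\e\nu|\le\l$ $\nu$-a.e. Then
$$
|T_r\nu(x)|\le\l+C\qquad\text{for all }x\in\R^d,\ r\ge\e.
$$
\end{theorem}

Cotlar type inequalities of this kind are known; see \cite[Theorem~7.1]{NTV},
\cite[Section~2]{EN}, and the Cotlar lemma for reflectionless measures in \cite{JN1}. The
usual proof averages over a doubling ball. We average against the weight $w_r$ instead, so
that no ball has to be selected.

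Section 3 contains the estimates for the kernel and the proof of Theorem~\ref{th23}.
Theorems \ref{th24} and \ref{th25} are established in Section 4, and Theorem~\ref{th21}
with its corollary in Section 5.

\section{Proof of Theorem \ref{th23} and related results}

We first record some elementary facts. Iteration of \eqref{f21} gives
\begin{equation}\label{f31}
\frac tu\le2\bigg(\frac{\f(t)}{\f(u)}\bigg)^{1/s},\qquad0<t\le u.
\end{equation}
Also $t\f'(t)\le2^s\f(t)$, because $t\f'(t)\le\f(t)$ for concave $\f$, and
$t\f'(t)\le\f(2t)-\f(t)$ for convex $\f$. Hence $g(t)=1/(t\f(t))$ satisfies
$|g'(t)|\le Cg(t)/t$. If $|u|\le|y|$ and $m=\max(|u|,r)$, the mean value theorem yields
\begin{equation}\label{f32}
0\le w_r(u)-w_r(y)\le C\,\frac{|y-u|}{m}\,w_r(u).
\end{equation}
Writing $K_r(y)-K_r(u)=(y-u)w_r(y)+u\,(w_r(y)-w_r(u))$, we get
\begin{equation}\label{f33}
|K_r(y)-K_r(u)|\le C|y-u|\,w_r(u),\qquad|u|\le|y|.
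\end{equation}
Thus $K_r$ is an odd Lipschitz function, and clearly $|K_r(x)|\le1/\f(\max(|x|,r))$.
Finally, by Tonelli's theorem,
\begin{equation}\label{f34}
W_\f^\mu(x)=\frac12\iint\frac{d\mu(y)\,d\mu(z)}{\f(\max(|y-x|,|z-x|))^2}.
\end{equation}

For an odd kernel $k$ put
$$
p_k(x,y,z)=k(y-x)\cdot k(z-x)+k(x-y)\cdot k(z-y)+k(x-z)\cdot k(y-z).
$$
This function is symmetric in $x,y,z$. If $\int|k(y-x)|\,d\mu(y)$ is bounded in $x$, then
Fubini's theorem gives
\begin{equation}\label{f35}
\int\bigg|\int k(y-x)\,d\mu(y)\bigg|^2d\mu(x)=\frac13\iiint p_k\,d\mu\,d\mu\,d\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th23}]
We may assume that $\EE(\mu)<\infty$, so that $\mu$ has no atoms. By \eqref{f35} and
symmetry, it suffices to integrate $|p_{K_\e}|$ over the triples with
$0<|y-x|\le|z-x|\le|z-y|$. Put $t=|y-x|$, $u=|z-x|$. Since
$$
p_{K_\e}=K_\e(y-x)\cdot[K_\e(z-x)-K_\e(z-y)]+K_\e(z-x)\cdot K_\e(z-y),
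$$
inequality \eqref{f33} shows that
$$
|p_{K_\e}|\le\frac{C\,t}{u\,\f(t)\f(u)}+\frac1{\f(u)^2}.
$$
Fix $x$ and integrate over all $y,z$ with $t\le u$. By \eqref{f34}, the second term gives at
most $2W_\f^\mu(x)$. For the first term set
$$
A_j=\{y:\ 2^j\le\f(|y-x|)<2^{j+1}\},\qquad\theta_j=2^{-j}\mu(A_j),\qquad j\in\mathbb Z.
$$
By \eqref{f31} and the inequality $2\theta_i\theta_j\le\theta_i^2+\theta_j^2$, its integral
is at most
$$
C\sum_{i\le j}2^{(i-j)/s}\theta_i\theta_j\le C\sum_j\theta_j^2.
$$
Restricting the integral in \eqref{f34} to $\bigcup_jA_j\times A_j$, we see that
$\sum_j\theta_j^2\le8W_\f^\mu(x)$. It remains to integrate in $x$.
\end{proof}

The next lemma is needed only for Theorem \ref{th21}(ii). It is a form of the lower bound
in \cite[Lemma~3.3]{AE}, which for $\f(t)=t^s$ is due to Prat \cite{P}. The proof below
requires no division into cases.

\begin{lemma}\label{le31}
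Let $\f\in\Phi$ be concave, and let $s<1$. If $x,y,z$ are distinct points and $a_1$ is the
largest of their mutual distances, then
$$
p_K(x,y,z)\ge\frac{1-2^{s-1}}{\f(a_1)^2}.
$$
\end{lemma}

\begin{proof}
Let $a_1\ge a_2\ge a_3$ be the sides of the (possibly degenerate) triangle $xyz$, and let
$\a_1\ge\a_2\ge\a_3$ be the opposite angles. Then
$$
\f(a_1)\f(a_2)\f(a_3)\,p_K=S:=\sum_{i=1}^3\f(a_i)\cos\a_i.
$$
As the angles add up to $\pi$, we have $\cos\a_1\ge-\cos\a_2$, $\cos\a_2\le\cos\a_3$, and
$\cos\a_3\ge\frac12$. Therefore
$$
S\ge\f(a_3)\cos\a_3-(\f(a_1)-\f(a_2))\cos\a_2\ge
\big(\f(a_3)-(\f(a_1)-\f(a_2))\big)\cos\a_3.
$$
The triangle inequality, concavity and \eqref{f21} give
$$
\f(a_1)-\f(a_2)\le\f(a_2+a_3)-\f(a_2)\le\f(2a_3)-\f(a_3)\le(2^s-1)\f(a_3).
$$
Hence $S\ge(1-2^{s-1})\f(a_3)$, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{th24} and \ref{th25}}

We use Schauder's theorem in the following form \cite[Corollary~11.2]{GT}: \emph{a
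continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed
point, provided that its image is relatively compact.}

\begin{proof}[Proof of Theorem \ref{th24}]
Let $\s\ne0$, let $\HH=\{h\in C(\supp\s):\ 0\le h\le1\}$, and for $\l>0$ consider the map
$$
h\longmapsto\big(1-\l^{-1}|T_\e(h\s)|\big)_+
$$
of $\HH$ into itself. It is continuous in the uniform norm because $K_\e$ is bounded. Since
$K_\e$ is Lipschitz, the functions in its image have a common Lipschitz constant, so the
image is relatively compact by the Arzel\`a--Ascoli theorem. Let $h$ be a fixed point, and
put $\nu=h\s$. Then
$$
|T_\e\nu|<\l\ \text{ on }\{h>0\},\qquad1-h\le\l^{-1}|T_\e\nu|\ \text{ on }\supp\s.
$$
The first relation is the required bound. To use the second, write $\nu=(\s+\nu)-\s$ and
note that $\s\le\s+\nu\le2\s$. Theorem \ref{th23}, applied to $\s+\nu$ and to $\s$, gives
$$
\|T_\e\nu\|_{L^2(\s)}\le\|T_\e(\s+\nu)\|_{L^2(\s+\nu)}+\|T_\e\s\|_{L^2(\s)}
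\le C\,\EE(2\s)^{1/2}\le C_1\|\s\|^{1/2},
$$
where $C_1$ depends only on $s$. By the Cauchy--Schwarz inequality,
$$
\|\s\|-\|\nu\|=\int(1-h)\,d\s\le\frac1\l\int|T_\e\nu|\,d\s\le\frac{C_1}\l\,\|\s\|.
$$
So $\l=2C_1$ has the stated property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th25}]
A measure $\nu\in\Sigma_\f$ has no atoms, gives mass at most $\f(t)$ to closed balls of
radius $t$, and satisfies $\int_{t<|y-u|\le2t}\f(|y-u|)^{-1}d\nu(y)\le2^s$. Summing over
dyadic annuli, we obtain for all $u\in\R^d$ and $m>0$
\begin{equation}\label{f41}
\int w_m\,d\nu\le\frac Cm,\qquad
\int_{|y-u|\le3m}\frac{|y-u|}{\f(|y-u|)}\,d\nu(y)\le Cm.
\end{equation}

We may assume that $x=0$ and $\nu\ne0$. Put $w=w_r$ and $N=\int w\,d\nu>0$. Since
$|\int w\,T_\e\nu\,d\nu|\le\l N$, it is enough to prove that $|D|\le CN$, where
$$
D=N\,T_r\nu(0)-\int w\,T_\e\nu\,d\nu=\iint w(u)[K_r(y)-K_\e(y-u)]\,d\nu(y)\,d\nu(u).
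$$
Interchanging $u$ and $y$ and using that $K_\e$ is odd, we get
$D=\frac12\iint H\,d\nu\,d\nu$ with the symmetric function
$$
H(u,y)=w(u)[K_r(y)-K_\e(y-u)]+w(y)[K_r(u)+K_\e(y-u)].
$$
Thus $|D|\le\iint_{|y|\ge|u|}|H|\,d\nu\,d\nu$, and it suffices to show that for each $u$
\begin{equation}\label{f42}
\int_{|y|\ge|u|}|H(u,y)|\,d\nu(y)\le Cw(u).
\end{equation}
Put $m=\max(|u|,r)$. Then $1/\f(m)=m\,w(u)$, and $w(y)=w_m(y)$ for $|y|\ge|u|$.

If $|y|>2m$, then $K_r(y)=K_\e(y)$ and $|y-u|\ge|y|/2>m$. The first bracket in $H$ has
modulus at most $Cm\,w(y)$, by \eqref{f33} and \eqref{f21}. The second has modulus at most
$2/\f(m)$. Hence
$$
|H(u,y)|\le Cm\,w(u)\,w_m(y).
$$

If $|u|\le|y|\le2m$, then $|y\pm u|\le3m$, and we write
$$
H(u,y)=(y+u)\,w(u)w(y)-(w(u)-w(y))\,K_\e(y-u).
$$
By \eqref{f32},
$$
|H(u,y)|\le3m\,w(u)\,w_m(y)+C\,\frac{w(u)}m\,\frac{|y-u|}{\f(|y-u|)}.
$$
These two estimates and \eqref{f41} give \eqref{f42}.
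\end{proof}

\section{Proof of Theorem \ref{th21} and Corollary \ref{cor22}}

\begin{proof}[Proof of Theorem \ref{th21}]
(i) Let $\mu\ne0$ be supported by $E$, with $\EE(\mu)<\infty$. The quantity
$\|\mu\|^{3/2}\EE(\mu)^{-1/2}$ is unchanged when $\mu$ is multiplied by a positive number.
So we may assume that $\EE(\mu)=\|\mu\|$, and we must prove that
$\g_{\f,+}(E)\ge c\|\mu\|$.

We begin with a standard reduction. By Chebyshev's inequality, the set
$F=\{W_\f^\mu\le2\}$ has $\mu(F)\ge\frac12\|\mu\|$. For $x\in F$ and $t>0$,
$$
2\ge\mu(B(x,t))^2\int_t^\infty\frac{d\f}{\f^3}=\frac{\mu(B(x,t))^2}{2\f(t)^2},
$$
that is, $\mu(B(x,t))\le2\f(t)$. A ball of radius $t$ which meets $F$ lies in a ball of
radius $2t$ centered in $F$. Hence the measure $\s=2^{-s-1}\mu|F$ satisfies
$$
\s\in\Sigma_\f,\qquad\EE(\s)\le2\|\s\|,\qquad\|\s\|\ge2^{-s-2}\|\mu\|.
$$

For each $\e>0$, Theorem \ref{th24} provides a measure $\nu_\e\le\s$ with
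$\|\nu_\e\|\ge\frac12\|\s\|$ and $|T_\e\nu_\e|\le\l$ $\nu_\e$-a.e. Since
$\nu_\e\in\Sigma_\f$, Theorem \ref{th25} gives $|T_r\nu_\e|\le C_2$ in $\R^d$ for all
$r\ge\e$, with $C_2=C_2(s)$. All the $\nu_\e$ are supported by the compact set $E$, so they
converge weakly to a measure $\nu$ along some sequence $\e\to0$. Then $\nu\le\s$ and
$\|\nu\|\ge\frac12\|\s\|$. As $K_r$ is continuous, $|T_r\nu|\le C_2$ in $\R^d$ for every
$r>0$. Finally, $K_r=K$ outside the closed ball of radius $r$, and therefore
$$
|R^\f_{\nu,r}(x)|\le|T_r\nu(x)|+\frac{\nu(\overline B(x,r))}{\f(r)}\le C_2+1,
\qquad x\in\R^d,\ r>0.
$$
Thus $\nu/(C_2+1)$ is admissible for $\g_{\f,+}(E)$, and its mass is at least $c\|\mu\|$.

(ii) Let $\nu\ne0$ be any measure supported by $E$ with $\|R^\f_\nu\|_\infty\le1$. By
\eqref{f31}, $\f(t)\ge\f(1)(t/2)^s$ for $t\le1$. Since $s<1\le d$, the kernel $K$ is
locally integrable. Hence $R^\f_\nu(x)=\int K(y-x)\,d\nu(y)$, with absolute convergence,
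for almost every $x$.

Let $\rho_\d$ be the normalized characteristic function of $B(0,\d)$, and let
$\nu_\d=\nu*\rho_\d$. This measure has mass $\|\nu\|$, compact support and bounded density.
So $\int|K(y-x)|\,d\nu_\d(y)$ is bounded in $x$, and
$|R^\f_{\nu_\d}|=|R^\f_\nu*\rho_\d|\le1$ everywhere. The largest side of a triangle $xyz$
is at most $2\max(|y-x|,|z-x|)$. Thus \eqref{f35}, Lemma \ref{le31}, \eqref{f21} and
\eqref{f34} give
$$
\|\nu\|\ge\int|R^\f_{\nu_\d}|^2\,d\nu_\d
=\frac13\iiint p_K\,d\nu_\d\,d\nu_\d\,d\nu_\d\ge c\,\EE(\nu_\d).
$$
The integrand in \eqref{f34} is a nonnegative lower semicontinuous function of $(x,y,z)$,
and $\nu_\d\times\nu_\d\times\nu_\d\to\nu\times\nu\times\nu$ weakly as $\d\to0$. Hence
$\EE(\nu)\le\liminf_{\d\to0}\EE(\nu_\d)\le C\|\nu\|$, and
\begin{equation}\label{f51}
\|\nu\|\le C\,\|\nu\|^{3/2}\EE(\nu)^{-1/2}\le C\,\CC_\f(E).
\end{equation}
Taking the supremum over the admissible measures $\nu$ completes the proof.
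\end{proof}

\begin{proof}[Proof of Corollary \ref{cor22}]
Inequality \eqref{f51} was obtained without assuming that $\nu\in\Sigma_\f$. So the modified
capacity lies between $\g_{\f,+}(E)$ and $C\,\CC_\f(E)$, and the latter is at most
$C\g_{\f,+}(E)$ by Theorem \ref{th21}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} D.~R.~Adams and V.~Ya.~Eiderman, \emph{Singular operators with antisymmetric
kernels, related capacities, and Wolff potentials}, arXiv:1012.2877.

\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, \emph{Function Spaces and Potential Theory},
Springer, Berlin, 1996.

\bibitem{DO} A.~M.~Davie and B.~{\O}ksendal, \emph{Analytic capacity and differentiability
properties of finely harmonic functions}, Acta Math. \textbf{149} (1982), 127--152.

\bibitem{EN} V.~Eiderman and F.~Nazarov, \emph{On the maximum principle for the Riesz
transform}, arXiv:1701.04500.

\bibitem{ENV} V.~Eiderman, F.~Nazarov and A.~Volberg, \emph{Vector-valued Riesz potentials:
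Cartan type estimates and related capacities}, Proc. London Math. Soc. \textbf{101} (2010),
727--758. Section numbers refer to arXiv:0801.1855.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HM} T.~Hyt\"onen and H.~Martikainen, \emph{Non-homogeneous $Tb$ theorem and random
dyadic cubes on metric measure spaces}, J. Geom. Anal. \textbf{22} (2012), 1071--1107.

\bibitem{JN} B.~Jaye and F.~Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund
operators}, arXiv:1309.6661.

\bibitem{JN1} B.~Jaye and F.~Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund
operators I}, arXiv:1409.8556.

\bibitem{MPV} J.~Mateu, L.~Prat and J.~Verdera, \emph{The capacity associated to signed
Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. \textbf{578} (2005), 201--223.

\bibitem{M} M.~S.~Melnikov, \emph{Analytic capacity: discrete approach and curvature of
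measure}, Sb. Math. \textbf{186} (1995), 827--846.

\bibitem{MV} M.~S.~Melnikov and J.~Verdera, \emph{A geometric proof of the $L^2$ boundedness
of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res. Notices (1995), no.~7,
325--331.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Weak type estimates and Cotlar
inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math.
Res. Notices (1998), no.~9, 463--487.

\bibitem{P} L.~Prat, \emph{Potential theory of signed Riesz kernels: capacity and Hausdorff
measure}, Int. Math. Res. Not. (2004), no.~19, 937--981.

\bibitem{Ve} J.~Verdera, \emph{On the $T(1)$-theorem for the Cauchy integral}, Ark. Mat.
\textbf{38} (2000), 183--199.

\bibitem{V} A.~Volberg, \emph{Calder\'on--Zygmund Capacities and Operators on
Nonhomogeneous Spaces}, CBMS Reg. Conf. Ser. Math. 100, Amer. Math. Soc., 2003.

\end{thebibliography}
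\end{document}
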